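\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fr}{\operatorname{Fr}}

\begin{document}
\title{Monotone unions of null-homotopic open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{contractible space, monotone union, Cook continuum, property C, pebble game}

\begin{abstract}
Our subject is a familiar test for contractibility. An open manifold is contractible as soon as it is an increasing union of open sets, each of which contracts to a point in the manifold. Ancel and Edwards \cite{AnEd16} showed that the same test is valid for all locally compact $\sigma$-compact normal spaces, and asked whether it is valid for all normal spaces. We show that it is not. Our counterexample is a separable, completely metrizable space.

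A second theorem goes in the positive direction. The test is valid for every $\sigma$-compact normal space, locally compact or not, and for every paracompact space with property C. In particular, it is valid for all finite-dimensional metric spaces.
\end{abstract}

\maketitle

\section{Introduction}

Contractible spaces are often built in stages. Call a sequence $U_1\subseteq U_2\subseteq\cdots$ of open subsets of a nonempty space $X$ a \emph{null exhaustion} if $\bigcup U_n=X$ and each inclusion $U_n\hookrightarrow X$ is null-homotopic. The Whitehead manifold, like most contractible open manifolds, comes equipped with one. A space with a null exhaustion is path connected and has trivial homotopy groups, so it is contractible if it has the homotopy type of a CW complex.

Ancel and Edwards \cite{AnEd16} studied what happens without that last assumption. They proved that a normal space with a null exhaustion is contractible provided that $\overline{U}_n\subseteq U_{n+1}$ and each $U_n$ contracts \emph{within} $U_{n+1}$ \cite[Th.~1]{AnEd16}. They deduced that no proviso is needed when the space is locally compact and $\sigma$-compact \cite[Cor.~2]{AnEd16}. The general case, which is the theme of their paper, was left open.\medskip

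\noindent\textbf{Question} \cite[Question 1]{AnEd16}\textbf{.} \emph{Is every normal space with a null exhaustion contractible?}\medskip

The usual examples of noncontractible spaces with trivial homotopy groups are of no help here. The Warsaw circle and the long line, for instance, are countably compact, so every increasing sequence of open sets that covers one of them contains the whole space.

\subsection{The Noncontractibility Theorem}

Our main result answers the question in the negative.

\begin{theorem}[Noncontractibility Theorem]\label{Th: main}
There is a separable, completely metrizable space $X$ such that
\begin{enumerate}[(a)]
\item $X$ is the union of open sets $U_1\subseteq U_2\subseteq\cdots$, each of which contracts to a point in $X$, and
\item $X$ is not contractible.
\end{enumerate}
\end{theorem}

Roughly speaking, a point of $X$ is a sequence $t_1,t_2,\ldots$ of cone coordinates together with a sequence of heights $\bar y_0,\bar y_1,\ldots\in[0,\infty)$. When any $t_n$ reaches $1$, the point arrives at the basepoint. The heights say which cones may be used: cone $n$ is available only when $n>\bar y_0$, and it may be used together with an earlier cone $i$ only when $n>\bar y_i$. A point can always be contracted along a sufficiently late cone, and that gives (a). To prove (b), we first make the heights rigid, so that a homotopy gains nothing by trying to change them. A contraction of $X$ then yields a solution of a system of linear equations over $\Z_2$, and a parity argument shows that there is no solution.

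\begin{remark}
Some features of the example are worth recording.
\begin{enumerate}
\item Replacing $U_n$ by $\{x\mid \operatorname{dist}(x,X\setminus U_n)>1/n\}$, we may arrange that $\overline{U}_n\subseteq U_{n+1}$. So in \cite[Th.~1]{AnEd16}, contractibility in $U_{n+1}$ cannot be weakened to contractibility in $X$.
\item Basepoints are a delicate matter in \cite{AnEd16}, but they are not the source of the trouble here. All of our contractions end at the same point and keep that point fixed.
\item The proof uses one substantial result from the literature, Ma\'ckowiak's hereditarily decomposable Cook continuum \cite{Mac86}. Using Cook continua to rule out unwanted maps is a well-known device; see, for example, \cite{PuTr80}.
\end{enumerate}
\end{remark}

\subsection{The Contractibility Theorem}

Our example is infinite-dimensional and is not $\sigma$-compact. Neither feature can be avoided in a metrizable example. Recall that a space has \emph{property C} if, for every sequence $\alpha_1,\alpha_2,\ldots$ of open covers, there are families $\beta_i$ of pairwise disjoint open sets, with $\beta_i$ refining $\alpha_i$, such that $\bigcup\beta_i$ is a cover. Finite-dimensional and countable-dimensional metric spaces have property C.

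\begin{theorem}[Contractibility Theorem]\label{Th: positive}
A space with a null exhaustion is contractible if it is either
\begin{enumerate}[(a)]
\item normal and $\sigma$-compact, or
\item paracompact with property C.
\end{enumerate}
\end{theorem}

\begin{remark}
Ancel and Edwards wondered whether the two hypotheses of their corollary are needed \cite[\S3]{AnEd16}. By Theorems \ref{Th: positive} and \ref{Th: main}, local compactness can be dropped, but one cannot then drop $\sigma$-compactness as well. Our proof of (a) is a variation on their argument. Part (b) rests on a selection theorem of Uspenskij \cite{Usp98}.
\end{remark}

\subsection{Plan of the paper}

Notation is set in \S\ref{Sec: notation}, and Theorem \ref{Th: positive} is proved in \S\ref{Sec: positive}. The two tools needed for Theorem \ref{Th: main}, one topological and one combinatorial, are developed in \S\ref{Sec: rigid} and \S\ref{Sec: equations}. We build the space $X$ in \S\ref{Sec: construction} and show that it is not contractible in \S\ref{Sec: obstruction}. A lemma about paths in certain finite graphs, stated in \S\ref{Sec: equations}, is proved in \S\ref{Sec: pebbling}.

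\section{Notation and conventions}\label{Sec: notation}

Spaces are Hausdorff, maps are continuous, $I=[0,1]$, and $\N=\{1,2,\ldots\}$. A \emph{continuum} is a nonempty compact connected metrizable space. When subsets of $\N$ are under discussion, $[a,b]$ and $(a,b]$ denote intervals of integers. If $n$ belongs to a set $S\subseteq\N$, its \emph{predecessor} $n^-$ is the largest element of $S\cup\{0\}$ that is less than $n$.

Let $c_0$ be the Banach space of real sequences $t=(t_n)_{n\in\N}$ that tend to $0$, with the supremum norm and the standard unit vectors $e_n$. For $t\in c_0$, put
\[
\supp t=\{n\mid t_n\neq0\}\qquad\text{and}\qquad B(t)=\{n\mid |t_n|\geq 1/2\}.
\]
The set $B(t)$ is finite, and
\begin{equation}\label{eq: usc}
B(t')\subseteq B(t)\quad\text{for all $t'$ sufficiently close to $t$.}
\end{equation}
Let $\psi:\mathbb{R}\to[-1,1]$ be the odd function that is $0$ on $[0,1/2]$, linear on $[1/2,3/4]$, and $1$ on $[3/4,\infty)$. Applied to each coordinate, it gives a Lipschitz map $\psi:c_0\to c_0$. Note that $\supp\psi(t)\subseteq B(t)$, and that $\|\psi(t)\|=1$ when $\|t\|\geq3/4$.

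\section{Proof of the Contractibility Theorem}\label{Sec: positive}

In this section $X$ is any space with a null exhaustion $\{U_n\}$. Since $X$ is path connected, there are a point $p\in X$ and homotopies $H_n:U_n\times I\to X$ with $H_n(x,0)=x$ and $H_n(x,1)=p$. Every compact subset of $X$ lies in some $U_n$.

\begin{proof}[Proof of Theorem \ref{Th: positive}(a)]
Write $X$ as a union of nonempty compact sets $K_1,K_2,\ldots$. We construct open sets $\varnothing=G_0\subseteq G_1\subseteq\cdots$ and a map $h:X\times[0,\infty)\to X$ with $h_0=\operatorname{id}_X$ such that, for each $m\geq 1$,
\[
\overline{G}_{m-1}\cup K_m\subseteq G_m\qquad\text{and}\qquad h_m(\overline{G}_m)=\{p\}.
\]
Suppose $G_{m-1}$ and $h|_{X\times[0,m-1]}$ are given. The image under $h_{m-1}$ of the closed set $\overline{G}_{m-1}\cup K_m$ is compact, so it lies in some $U_n$. By normality there are an open set $G_m\supseteq\overline{G}_{m-1}\cup K_m$ and a map $\lambda:X\to I$ that equals $1$ on $\overline{G}_m$ and has closed support in $h_{m-1}^{-1}(U_n)$. For $s\in I$, put
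\[
h_{m-1+s}(x)=H_n\bigl(h_{m-1}(x),s\lambda(x)\bigr)
\]
on $h_{m-1}^{-1}(U_n)$, and $h_{m-1+s}(x)=h_{m-1}(x)$ elsewhere. Each of these maps is constant on $G_{m-1}$. When the induction is complete, it follows that $h_s$ is constant on $G_m$ whenever $s\geq m$.

We finish as in \cite{AnEd16}. Choose $\sigma_m:X\to I$ equal to $0$ on $\overline{G}_{m-1}$ and to $1$ off $G_m$, and let $\sigma=1+\sum\sigma_m$. The sum is locally finite. If $m$ is least with $x\in G_m$, then $\sigma(x)\geq m$. So, for a fixed $q\in G_1$, we have $h(x,\sigma(x))=h(q,\sigma(x))$ for all $x$. The left side is homotopic to the identity, and the right side factors through $[1,\infty)$.
\end{proof}

For the second part we need the following.

\begin{theorem}[Uspenskij \cite{Usp98}]\label{Th: Uspenskij}
Let $X$ be a paracompact space with property C, let $E$ be a Banach space, and let $\Omega\subseteq X\times E$ be an open set all of whose slices $\Omega_x=\{t\mid(x,t)\in\Omega\}$ are nonempty and contractible. Then $\Omega$ contains the graph of a map $X\to E$.
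\end{theorem}

\begin{proof}[Proof of Theorem \ref{Th: positive}(b)]
For a finite set $S=\{n_1<\cdots<n_r\}\subseteq\N$, regard $I^S$ as a cube in $c_0$. For $\tau\in I^S$ consider the expression
\[
f(x,\tau)=H_{n_r}\bigl(\cdots H_{n_2}(H_{n_1}(x,\tau_{n_1}),\tau_{n_2})\cdots,\tau_{n_r}\bigr).
\]
Coordinates equal to $0$ do not affect its value. Let $D_S$ be the set of $x$ for which this expression, and the corresponding one for each subset of $S$, is defined for all $\tau$. Then $D_\varnothing=X$, and $D_S\subseteq D_{S'}$ when $S'\subseteq S$. By compactness of $I^S$, the set $D_S$ is open, and $f$ is continuous on $D_S\times I^S$. If $x\in D_S$, then $f(\{x\}\times I^S)$ is compact, so $x\in D_{S\cup\{n\}}$ for all large $n$.

By (\ref{eq: usc}), the set
\[
\Omega=\{(x,t)\in X\times c_0\mid \|t\|>3/4\text{ and }x\in D_{B(t)}\}
\]
is open. The slice $\Omega_x$ contains $e_n$ for large $n$. As $t$ ranges over a compact subset of $\Omega_x$, only finitely many sets $B(t)$ occur. Choose $n$ outside all of them, with $x\in D_{B(t)\cup\{n\}}$ for each. The straight-line homotopies from $t$ to $\psi(t)$, then to $\psi(t)+e_n$, then to $e_n$, contract that compact set in $\Omega_x$. Being an open subset of a Banach space, $\Omega_x$ has the homotopy type of a CW complex, so it is contractible.

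Theorem \ref{Th: Uspenskij} provides a map $t:X\to c_0$ with graph in $\Omega$. Define $\tau(x)$ by $\tau(x)_n=|\psi(t(x)_n)|$. For $x$ near a given $x_0$, we have $x\in D_S$ and $\tau(x)\in I^S$, where $S=B(t(x_0))$. So $(x,s)\mapsto f(x,s\tau(x))$ is a homotopy, and it begins at the identity.

Let $L$ be the cubical complex formed by the faces $\{\tau\in I^S\mid\tau_j=1\}$ with $j\in S$ and $D_S\neq\varnothing$, and give it the CW topology. Since $H_j(\,\cdot\,,1)$ is constant, $f(x,\tau)$ does not depend on $x$ when $\tau\in L$. So $f$ defines a map $F:L\to X$, which is null-homotopic because $X$ is path connected with trivial homotopy groups. The function $\tau$ takes values in $L$, and locally in a finite subcomplex, so $\tau:X\to L$ is continuous. Our homotopy ends at the null-homotopic map $F\circ\tau$.
\end{proof}

\section{Cook continua and a rigid ray}\label{Sec: rigid}

A nondegenerate continuum $C$ is a \emph{Cook continuum} if every map from a subcontinuum of $C$ into $C$ is either constant or the inclusion. The first example is due to Cook \cite{Coo67}. We need a later one.

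\begin{theorem}[Ma\'ckowiak \cite{Mac86}]
There is a chainable, hereditarily decomposable Cook continuum.
\end{theorem}

Fix such a continuum $C$. Every nondegenerate chainable, hereditarily decomposable continuum admits a monotone map onto an arc (see \cite{Bin51} or \cite[\S48]{Kur68}). Choose a monotone surjection $\mu:C\to[0,\infty]$ and let $R=\mu^{-1}([0,\infty))$. Then $R$ is locally compact, separable and metrizable, and the preimage of each compact interval in $[0,\infty)$ is a continuum in $R$. Put
\[
Y=\prod_{i=0}^{\infty}R.
\]
The \emph{heights} of a point $y=(y_0,y_1,\ldots)\in Y$ are the numbers $\bar y_i=\mu(y_i)$. The heights of $(y,s)\in Y\times I$ are those of $y$. A subset of $Y\times I$ on which each height is bounded has compact closure.

The next lemma is our only reason for using $R$ in place of $[0,\infty)$.

\begin{lemma}\label{Lemma: rigidity}
Let $O\subseteq Y\times I$ be an open set containing $Y\times\{0\}$, and let $\varphi:O\to Y$ be a map with $\varphi(y,0)=y$ for all $y$. Then for each $i\geq0$ there is a set $O_i\supseteq Y\times\{0\}$, both open and closed in $O$, such that $\varphi(y,s)_i=y_i$ for all $(y,s)\in O_i$.
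\end{lemma}

\begin{proof}
For $z=(y,s)$ and $x\in R$, let $z[x]$ be the result of replacing $y_i$ by $x$. A \emph{test continuum} for $z\in O$ is a nondegenerate continuum $L\subseteq R$ with $y_i\in L$ and $z[L]\subseteq O$. Choose a compact neighborhood $D$ of $y_i$ in $R$ with $z[D]\subseteq O$. By the Boundary Bumping Theorem \cite[Ch.~V]{Nad92}, applied in $C$, each point of $D$ lies in a subcontinuum of $D$ that meets the frontier $\Fr D$. In particular, test continua exist.

On a test continuum, the map $x\mapsto\varphi(z[x])_i$ is either constant or the inclusion. The union of two test continua for $z$ is another, so the alternative depends only on $z$. Let $O_i$ be the set of $z\in O$ for which the map is the inclusion. Then $O_i$ contains $Y\times\{0\}$, and $\varphi(y,s)_i=y_i$ on $O_i$.

Suppose $z^k\to z$ in $O$, with $z$ and $D$ as above. For large $k$ we have $z^k[D]\subseteq O$, and $z^k$ has a test continuum $L_k\subseteq D$ that meets $\Fr D$. After passing to a subsequence, the $L_k$ converge in the Hausdorff metric to a continuum $L\subseteq D$. It contains $y_i$ and meets $\Fr D$, so it is a test continuum for $z$. By continuity of $\varphi$, if the maps $x\mapsto\varphi(z^k[x])_i$ on the $L_k$ are all inclusions, then so is the map $x\mapsto\varphi(z[x])_i$ on $L$. Likewise, if they are all constant, then so is the map on $L$. Hence both $O_i$ and its complement are closed in $O$.
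\end{proof}

\section{Compact families and the cube equations}\label{Sec: equations}

\subsection{The equations}

Give the set of all subsets of $\N$ its usual compact topology, in which $S_l\to S$ if, for each $n$, the sets $S_l$ and $S$ eventually agree on $[1,n]$.

\begin{definition}
A \emph{compact family} is a nonempty closed collection $\cT$ of subsets of $\N$ such that every member of $\cT$ is finite and every subset of a member is a member. A \emph{gauge} is a strictly increasing function $g:\N\cup\{0\}\to\N$. Note that $g(j)>j$ for all $j$.
\end{definition}

A \emph{marked set} is a pair $(S,n)$, where $S\subseteq\N$ is finite and $n\in S$. Let $w$ be a finitely supported function from marked sets to $\Z_2$. We say that $w$ is \emph{controlled by} $(\cT,g)$ if
\begin{equation}\label{eq: control}
w(S,n)\neq0\quad\Longrightarrow\quad S\in\cT\ \text{ and }\ n\leq g(n^-),
\end{equation}
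where $n^-$ is the predecessor of $n$ in $S$. The \emph{cube equation} for a finite set $S\subseteq\N$ is
\begin{equation}\label{eq: cube}
\sum_{n\in S}w(S,n)+\sum_{j\in\N\setminus S}w(S\cup\{j\},j^+)=
\begin{cases}1&\text{if }S=\varnothing,\\0&\text{otherwise.}\end{cases}
\end{equation}
Here $j^+$ is the least element of $S$ that exceeds $j$, and $j^+=j$ if there is none. In \S\ref{Sec: obstruction} this equation will appear as Stokes' formula for a cube.

\begin{proposition}\label{Prop: no solution}
For every compact family $\cT$ and gauge $g$, there is an integer $K\geq 1$ such that no $w$ controlled by $(\cT,g)$ satisfies the cube equations for all $S\subseteq[1,K]$.
\end{proposition}

\subsection{A pebble game}

Fix $\cT$ and $g$. For $k\geq0$, let $\Gamma_k$ be the graph whose vertices are the members of $\cT$ contained in $[1,k]$. Vertices $S$ and $S\cup\{j\}$, where $j\notin S$, are joined by an edge when
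\[
(S\cup\{k+1\})\cap(j,g(j)]\neq\varnothing.
\]
Call the edge \emph{inner} if $S$ itself meets $(j,g(j)]$. The two ends of an inner edge are nonempty and have the same maximum.

Think of a vertex as a set of pebbles, with one more pebble fixed at $k+1$. A pebble may be placed or removed when another lies a short way to its right. For $g(j)=j+1$ these are the moves of Bennett's reversible pebble game \cite{Ben89}. We need to know that a player who is confined to a compact family cannot travel far.

\begin{lemma}\label{Lemma: pebbling}
For every $a\geq0$ there is a $k\geq g(a)$ such that no path in $\Gamma_k$ joins a subset of $[1,a]$ to a set that meets $(a,g(a)]$.
\end{lemma}

The proof has no bearing on the rest of the argument, and is given in \S\ref{Sec: pebbling}.

\subsection{The parity argument}

\begin{proof}[Proof of Proposition \ref{Prop: no solution}]
Put $k_0=0$ and, for $r\geq1$, let $k_r$ be the integer provided by Lemma \ref{Lemma: pebbling} for $a=k_{r-1}$. Put $\cA_0=\{\varnothing\}$. For $r\geq1$, let $\cC_r$ be the set of vertices of $\Gamma_{k_r}$ that can be reached by a path from a member of $\cA_{r-1}$, and let
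\[
\cA_r=\{S\in\cC_r\mid S\not\subseteq[1,k_{r-1}]\}.
\]
If one end of an inner edge of $\Gamma_{k_r}$ lies in $\cA_r$, then so does the other.\medskip

\noindent\textsc{Claim 1.} \emph{If $S\in\cC_r$, then $S\cap[1,k_{r-1}]\in\cA_{r-1}$ and $S\cap[1,g(0)]=\varnothing$.}\medskip

Write $a=k_{r-1}$, and follow a path in $\Gamma_{k_r}$ from a member of $\cA_{r-1}$ to $S$. No set on the path meets $(a,g(a)]$, and $k_r+1>g(a)$. So when some $j\leq a$ is added or removed, the required element of $(j,g(j)]$ lies in $[1,a]$. It follows that the intersection with $[1,a]$ changes only along inner edges of $\Gamma_a$, and therefore stays in $\cA_{r-1}$. The second assertion holds for $r=1$ by the choice of $k_1$. For $r>1$ it follows by induction from the first assertion, since $\cA_{r-1}\subseteq\cC_{r-1}$ and $a\geq g(0)$. This proves the claim.\medskip

By Claim 1,
\begin{equation}\label{eq: splitting}
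\cC_r=\cA_{r-1}\sqcup\cA_r,
\end{equation}
and each member of $\cA_r$ meets all of the intervals $(k_{i-1},k_i]$ with $1\leq i\leq r$. If every $\cA_r$ were nonempty, then a limit of members of these collections would be an infinite set in $\cT$. So $\cA_\ell=\varnothing$ for some $\ell\geq1$. We show that $K=g(k_\ell)$ has the required property.

Suppose that $w$ is controlled by $(\cT,g)$ and satisfies (\ref{eq: cube}) for all $S\subseteq[1,K]$. For $A\subseteq[1,K]$, with the convention that $\max\varnothing=0$, define
\[
\Phi(A)=\sum_{\max A<j\leq K<n}w(A\cup\{j,n\},n).
\]

\noindent\textsc{Claim 2.} $\Phi(\varnothing)=1$.\medskip

Add the equations for $\varnothing,\{1\},\ldots,\{K\}$. A nonzero term $w(\{j\},j)$ has $j\leq g(0)\leq K$, so it occurs twice. A term $w(\{j,n\},n)$ with $j<n$ occurs once for each of $j,n$ that is at most $K$. There are no other terms, so the left sides add up to $\Phi(\varnothing)$.\medskip

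\noindent\textsc{Claim 3.} \emph{For $1\leq r\leq\ell$, we have $\sum_{A\in\cC_r}\Phi(A)=0$.}\medskip

Write $k=k_r$ and $\cC=\cC_r$. Then $g(0)\leq k$ and $g(k)\leq K$, and $\cC$ is the vertex set of a union of components of $\Gamma_k$. Add the equations for the sets $A\cup\{m\}$, where $A\in\cC$ and $k<m\leq K$. The right sides add up to $0$. The terms on the left are of three kinds.

\begin{enumerate}[(i)]
\item \emph{Terms $w(V\cup\{m\},n)$ with $n\in V\subseteq[1,k]$ and $k<m\leq K$.} Such a term occurs once if $V\in\cC$, and once if $n^-\neq0$ and $V\setminus\{n^-\}\in\cC$. Suppose it is nonzero, so that $V\in\cT$ and $n\leq g(n^-)$. If $n^-=0$, then $V$ meets $[1,g(0)]$, so $V\notin\cC$ by Claim 1 and the term does not occur. If $n^-\neq0$, then $V\setminus\{n^-\}$ and $V$ are joined by an inner edge, so the term occurs twice or not at all.

\item \emph{Terms $w(V\cup\{m\},m)$ with $V\subseteq[1,k]$ and $k<m\leq K$.} Here $m^-=\max V$. Such a term occurs once if $V\in\cC$, and once if $m^-\neq0$ and $V\setminus\{m^-\}\in\cC$. Suppose it is nonzero, so that $V\in\cT$ and $k+1\leq m\leq g(m^-)$. Then $m^-\neq0$, because $g(0)\leq k$. Also $k+1\in(m^-,g(m^-)]$, so $V\setminus\{m^-\}$ and $V$ are joined by an edge. Again the term occurs twice or not at all.

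\item \emph{Terms $w(A\cup\{j,n\},n)$ with $A\in\cC$ and $k<j<n$.} Such a term occurs once for each of $j,n$ that is at most $K$. So it survives exactly when $j\leq K<n$.
\end{enumerate}

For a given $A\in\cC$, the surviving terms are those of $\Phi(A)$ with $j>k$. The remaining terms of $\Phi(A)$ vanish by (\ref{eq: control}), since $j\leq k$ implies $g(j)\leq K<n$. This proves the claim.\medskip

By Claim 3 and (\ref{eq: splitting}), the sum of $\Phi$ over $\cA_r$ is the same for all $0\leq r\leq\ell$. It is $1$ for $r=0$ by Claim 2, and it is $0$ for $r=\ell$ because $\cA_\ell$ is empty. This is a contradiction.
\end{proof}

\section{Proof of the Noncontractibility Theorem: the construction}\label{Sec: construction}

Let $Y$ be the space of \S\ref{Sec: rigid}. Call a set $S\subseteq\N$ \emph{admissible over} $y\in Y$ if
\[
\bar y_i<n\qquad\text{whenever } n\in S,\ i\in S\cup\{0\},\text{ and } i<n.
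\]
Subsets of admissible sets are admissible. Let
\[
E=\{(y,t)\in Y\times c_0\mid t_n\geq0\text{ for all }n,\ \|t\|<1,\text{ and $\supp t$ is admissible over }y\}.
\]

\begin{definition}
The space $X$ is $E\cup\{*\}$, where $E$ is an open subspace and the sets
\[
\{*\}\cup\{(y,t)\in E\mid\|t\|>1-\varepsilon\},\qquad\varepsilon>0,
\]
form a neighborhood basis at $*$. If $t$ has nonnegative coordinates, $\|t\|\leq1$, and $\supp t$ is admissible over $y$, we write $[y,t]$ for the point $(y,t)$ when $\|t\|<1$ and for $*$ when $\|t\|=1$. It depends continuously on $(y,t)$.
\end{definition}

\begin{lemma}
$X$ is separable and completely metrizable.
\end{lemma}

\begin{proof}
For fixed $i<n$, the corresponding condition in the definition of admissibility holds on the union of an open and a closed subset of $Y\times c_0$. So $E$ is a $G_\delta$ subset of a separable, completely metrizable space, and is itself such a space. Let $\eta(y,t)=1-\|t\|$, and let $d$ be a complete metric for $E$. Adding $|\eta(x)-\eta(x')|$ to $d(x,x')$, we may assume that $\eta$ is $1$-Lipschitz. Then
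\[
\rho(x,x')=\min\{d(x,x'),\,\eta(x)+\eta(x')\},\qquad\rho(x,*)=\eta(x)
\]
defines a metric that induces the topology of $X$. Along a $\rho$-Cauchy sequence, the distance to $*$ converges. If the limit is $0$, the sequence converges to $*$. Otherwise a tail of it is a $d$-Cauchy sequence in $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th: main}(a)]
Let $U_n=W_0\cup W_n$, where
\begin{align*}
W_0&=\{*\}\cup\{(y,t)\in E\mid\|t\|>3/4\},\\
W_n&=\{(y,t)\in E\mid i<n\text{ and }\bar y_i<n\text{ for all }i\in B(t)\cup\{0\}\}\qquad(n\geq1).
\end{align*}
These sets are open by (\ref{eq: usc}). Clearly $W_1\subseteq W_2\subseteq\cdots$, and their union is $E$ because each $B(t)$ is finite. So the $U_n$ increase and cover $X$.

Define a homotopy $F:X\times I\to X$ by $F_s(*)=*$ and
\[
F_s(y,t)=[y,(1-s)t+s\psi(t)].
\]
This is well defined because supports do not grow. It is continuous at $*$ because the norm does not decrease when $\|t\|\geq3/4$. We have $F_0=\operatorname{id}_X$ and $F_1(W_0)=\{*\}$.

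Next define $G:U_n\times I\to X$ by $G_s(W_0)=\{*\}$ and
\[
G_s(y,t)=[y,\psi(t)+se_n]\qquad\text{for }(y,t)\in W_n.
\]
This makes sense because $n\notin B(t)$, and because $B(t)\cup\{n\}$ is admissible over $y$ by the definition of $W_n$. On $W_0\cap W_n$ we have $\|\psi(t)\|=1$, so the two definitions agree. As $W_0$ and $W_n$ are open, $G$ is continuous. Finally, $G_0=F_1|_{U_n}$ and $G_1(U_n)=\{*\}$. So $F$ followed by $G$ contracts $U_n$ to $*$, keeping $*$ fixed.
\end{proof}

\section{Proof of the Noncontractibility Theorem: the obstruction}\label{Sec: obstruction}

Assume, for the whole of this section, that $X$ is contractible. Then there is a map $h:Y\times I\to X$ with $h(y,0)=(y,0)\in E$ and $h(y,1)=*$ for all $y$. From $h$ we will extract a compact family, a gauge, and a function $w$ that violates Proposition \ref{Prop: no solution}.

On the open set $O=h^{-1}(E)$, write $h(z)=(\varphi(z),t(z))$. Define $\nu:Y\times I\to I$ by $\nu(z)=\|t(z)\|$ on $O$ and $\nu(z)=1$ elsewhere. This function is continuous. For $n\in\N$, let
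\[
Z_n=\{z\in O\mid \nu(z)\leq 9/10\text{ and }t(z)_n\geq2/5\}.
\]
The collection $\{Z_n\}$ is locally finite in $Y\times I$. Indeed, a point with $\nu>9/10$ has a neighborhood that misses every $Z_n$, and at any other point $t$ is a continuous map into $c_0$. Consequently,
\begin{equation}\label{eq: unbounded}
\parbox{0.8\textwidth}{if $z^l\in Z_{n_l}$ and $n_l\to\infty$, then some height is unbounded along the sequence $(z^l)$.}
\end{equation}

\subsection{The compact family and the gauge}

For a finite set $S\subseteq\N$, let $P(S)$ be the set of $(y,s)\in Y\times I$ such that $\bar y_{n^-}\leq n$ for each $n\in S$ and all other heights are $0$.

\begin{lemma}\label{Lemma: control}
There are a compact family $\cT$ and a gauge $g$ with the following properties.
\begin{enumerate}[(a)]
\item If $S\neq\varnothing$ and $P(S)$ meets $Z_{\max S}$, then $S\in\cT$.
\item If $Z_n$ contains a point with $\bar y_i\leq j$ for all $i<n$, where $j\geq 0$ is an integer, then $n\leq g(j)$.
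\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cT_0$ consist of $\varnothing$ and the sets $S$ described in (a). Suppose that members $S_l$ of $\cT_0$ converge to an infinite set $S$. Then $\max S_l\to\infty$. Given $i$, choose $n\in S$ with $n>i$. For large $l$ we have $n\in S_l$, and hence $\bar y_i\leq n$ on $P(S_l)$. So points $z^l\in P(S_l)\cap Z_{\max S_l}$ contradict (\ref{eq: unbounded}). Therefore the closure $\overline{\cT}_0$ consists of finite sets. Let $\cT$ be the collection of all subsets of members of $\overline{\cT}_0$. It is closed, being the image of a compact space under $(S,S')\mapsto S\cap S'$.

For each $j$, statement (\ref{eq: unbounded}) shows that only finitely many $n$ satisfy the hypothesis of (b). So any sufficiently large gauge will do.
\end{proof}

Let $K$ be the integer that Proposition \ref{Prop: no solution} assigns to this $\cT$ and $g$.

\subsection{Cochains on a box}

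Consider the Euclidean box $\Lambda=[0,K]^K\times I$, with coordinates $(p_0,\ldots,p_{K-1},s)$. A \emph{grid triangulation} of $\Lambda$ is obtained by cutting it into cubes of side $1/M$, for some $M\in\N$, and triangulating these without adding vertices. Chains and cochains are simplicial, with coefficients in $\Z_2$. A function $c$ from the vertices to $Y\times I$ \emph{respects heights} if, whenever $c(p,s)=(y,s')$, we have
\[
\lfloor p_i\rfloor\leq\bar y_i\leq\lceil p_i\rceil\ \text{ for }i<K,\qquad\text{and}\qquad\bar y_i=0\ \text{ for }i\geq K.
\]

\begin{lemma}\label{Lemma: cochains}
There are a grid triangulation of $\Lambda$, a function $c$ that respects heights, and cochains $\alpha_S\in C^{|S|}(\Lambda)$, indexed by the finite sets $S\subseteq\N$ and zero for all but finitely many $S$, with the following properties.
\begin{enumerate}[(a)]
\item $\delta\alpha_S=\sum_{j\notin S}\alpha_{S\cup\{j\}}$.
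\item On the face $s=0$, we have $\alpha_\varnothing=1$, and $\alpha_S=0$ for $S\neq\varnothing$. On the face $s=1$, every $\alpha_S$ vanishes.
\item If $\alpha_S(\sigma)\neq0$, then $c$ sends the vertices of $\sigma$ into $Z_n$ for every $n\in S$.
\item If $n\in S$ and $n\leq K$, then $\alpha_S$ vanishes on all simplices that lie in $\{p_{n^-}\geq n\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{Lemma: rigidity} to $\varphi$, and let $O'=O_0\cap\cdots\cap O_{K-1}$. Let $N$ be the compact set of points of $Y\times I$ all of whose heights are at most $K$. The compact set $N\cap\{\nu\leq9/10\}$ lies in $O$. It is therefore the disjoint union of compact sets $N'\subseteq O'$ and $N''\subseteq O\setminus O'$. Fix a metric on $N$, and choose $\varepsilon>0$ so that, whenever $z,z'\in N$ are less than $\varepsilon$ apart,
\begin{enumerate}[(i)]
\item $|\nu(z)-\nu(z')|<1/10$,
\item if $z\in N'$, then $z'\notin N''$, and
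\item if $z,z'\in N'$, then $\|t(z)-t(z')\|<1/10$.
\end{enumerate}

For each integer $0\leq n\leq K$, choose a point $\gamma(n)\in\mu^{-1}(n)$. Since $\mu^{-1}([n,n+1])$ is a continuum, $\gamma(n)$ and $\gamma(n+1)$ are joined within it by finite sequences of points with arbitrarily small steps. Repeating points if necessary, we may give these sequences a common, and arbitrarily large, number $M$ of steps. That extends $\gamma$ to the multiples of $1/M$ in $[0,K]$. On the vertices of a corresponding grid triangulation, put
\[
c(p,s)=\bigl((\gamma(p_0),\ldots,\gamma(p_{K-1}),\gamma(0),\gamma(0),\ldots),s\bigr)\in N.
\]
Then $c$ respects heights. Take the steps so small, and $M$ so large, that $c$ sends any two vertices of a simplex to points less than $\varepsilon$ apart. We will write $\nu$ and $t$ for the functions $\nu\circ c$ and $t\circ c$ of a vertex.

Let $\Lambda'$ be the full subcomplex spanned by $c^{-1}(N')$. For $j\in\N$, let $b_j\in C^0(\Lambda')$ take the value $1$ at the vertices where $t_j<1/2$ and $0$ at the others. There is a $J\geq1$ such that $b_j=1$ for all $j>J$. Order the vertices, so that cup products are defined. For $S\subseteq[1,J]$, define a cochain on $\Lambda'$ by
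\[
\alpha_S=x_1\smile x_2\smile\cdots\smile x_J,\qquad\text{where }
x_j=\begin{cases}\delta b_j&\text{if }j\in S,\\ b_j&\text{if }j\notin S.\end{cases}
\]
For all other $S$, put $\alpha_S=0$. By the Leibniz rule, (a) holds on $\Lambda'$.

Suppose $\alpha_S(\sigma)\neq0$. Then each factor $x_j$ is nonzero on some vertex or edge of $\sigma$. So for every $j$ there is a vertex of $\sigma$ where $t_j<1/2$, and for every $n\in S$ there is also a vertex where $t_n\geq1/2$. By (iii),
\begin{equation}\label{eq: support}
\nu<3/5\quad\text{and}\quad t_n>2/5\ \text{ for all }n\in S,\qquad\text{at every vertex of }\sigma.
\end{equation}
By (i) and (ii), it follows that every simplex of $\Lambda$ having $\sigma$ as a face lies in $\Lambda'$. Now extend each $\alpha_S$ by zero to $\Lambda$. On a simplex that is not in $\Lambda'$, both sides of (a) vanish. So (a) holds on $\Lambda$.

Vertices with $s=0$ are sent into $Y\times\{0\}\subseteq O'$, where $t=0$. So they lie in $\Lambda'$, and every $b_j$ equals $1$ on them. Vertices with $s=1$ have $\nu=1$, so they are not in $\Lambda'$. That proves (b). Property (c) follows from (\ref{eq: support}).

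For (d), suppose $\alpha_S(\sigma)\neq0$. Let $(p,s)$ be a vertex of $\sigma$, and write $z=c(p,s)=(y,s)$. By (\ref{eq: support}), $S\subseteq\supp t(z)$, so $S$ is admissible over $\varphi(z)$. Since $z\in O'$ and $n^-<K$, the points $\varphi(z)$ and $y$ have the same coordinate in position $n^-$. Hence $\bar y_{n^-}<n$. As $c$ respects heights, $p_{n^-}<n$.
\end{proof}

\subsection{Solving the cube equations}

\begin{proof}[Proof of Theorem \ref{Th: main}(b)]
For $S\subseteq[1,K]$, let
\[
Q(S)=\{(p,s)\in\Lambda\mid p_{m^-}\leq m\text{ for each }m\in S,\text{ and all other }p_i\text{ are }0\}.
\]
For a marked set $(S,n)$ with $S\setminus\{n\}\subseteq[1,K]$, let
\[
Q(S,n)=\{(p,s)\in\Lambda\mid p_{m^-}\leq m\text{ for each }m\in S\setminus\{n\},\text{ and all other }p_i\text{ are }0\}.
\]
In both definitions, predecessors are taken in $S$. These boxes are subcomplexes of $\Lambda$, of dimensions $|S|+1$ and $|S|$ respectively, and we identify each with the sum of its top-dimensional simplices. Put
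\[
w(S,n)=\alpha_S\bigl(Q(S,n)\bigr)
\]
when $S\setminus\{n\}\subseteq[1,K]$, and $w(S,n)=0$ otherwise. This function is finitely supported.\medskip

\noindent\textsc{Claim 1.} \emph{$w$ is controlled by $(\cT,g)$.}\medskip

Suppose $w(S,n)\neq0$. By Lemma \ref{Lemma: cochains}(c), some vertex of $Q(S,n)$ is sent by $c$ to a point $z=(y,s)$ that lies in $Z_m$ for every $m\in S$. Since $c$ respects heights, $z\in P(S)$. So $S\in\cT$ by Lemma \ref{Lemma: control}(a). If $i<n$ and $\bar y_i\neq0$, then $i=m^-$ for some $m\in S\setminus\{n\}$. This $m$ is less than $n$, so $\bar y_i\leq m\leq n^-$. Thus $n\leq g(n^-)$ by Lemma \ref{Lemma: control}(b).\medskip

\noindent\textsc{Claim 2.} \emph{$w$ satisfies the cube equation for every $S\subseteq[1,K]$.}\medskip

By Lemma \ref{Lemma: cochains}(a),
\begin{equation}\label{eq: Stokes}
\alpha_S\bigl(\partial Q(S)\bigr)=\sum_{j\notin S}\alpha_{S\cup\{j\}}\bigl(Q(S)\bigr).
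\end{equation}
Consider the left side. By Lemma \ref{Lemma: cochains}(b), the faces $s=0$ and $s=1$ together contribute $1$ if $S=\varnothing$ and $0$ otherwise. For each $n\in S$ there are two more faces. The face $p_{n^-}=n$ contributes nothing, by Lemma \ref{Lemma: cochains}(d). The face $p_{n^-}=0$ is $Q(S,n)$, and it contributes $w(S,n)$.

Now consider a term on the right, and write $T=S\cup\{j\}$. If $j$ exceeds every element of $S$, then $j^+=j$ and $Q(S)=Q(T,j)$. Otherwise, let $i$ be the predecessor of $j$ in $T$. On $Q(S)$ we have $p_j=0$, while $p_i$ runs from $0$ to $j^+$. The part of $Q(S)$ where $p_i\leq j$ is exactly $Q(T,j^+)$, and $\alpha_T$ vanishes on the part where $p_i\geq j$ by Lemma \ref{Lemma: cochains}(d). In either case, $\alpha_T(Q(S))=w(T,j^+)$. So (\ref{eq: Stokes}) is the cube equation (\ref{eq: cube}).\medskip

Together, the two claims contradict the choice of $K$. Hence $X$ is not contractible.
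\end{proof}

\section{Proof of Lemma \ref{Lemma: pebbling}}\label{Sec: pebbling}

It remains to show that pebbles cannot travel arbitrarily far within a compact family. The idea is that arbitrarily long journeys contain arbitrarily long return journeys during which one more pebble stays in place. Repeating this observation pins down infinitely many pebbles.

\begin{proof}[Proof of Lemma \ref{Lemma: pebbling}]
Let $a\geq0$ and $A\subseteq[1,a]$. Call the pair $(A,a)$ \emph{loose} if, for every $L$, there are a $k\geq L$ and a path in $\Gamma_k$ that
\begin{itemize}
\item begins at a set that misses $(a,L]$,
\item ends at a set that meets $(a,g(a)]$, and
\item passes only through sets that contain $A$.
\end{itemize}
In that case $A\in\cT$. If the lemma fails for $a$, then $(\varnothing,a)$ is loose.\medskip

\noindent\textsc{Claim.} \emph{If $(A,a)$ is loose, then $(A\cup\{b\},b)$ is loose for some $b>a$.}\medskip

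For each $L$, choose a path as above and let $T_L$ be its final vertex. Along a subsequence, the $T_L$ converge to some $T\in\cT$. This set is finite and meets $(a,g(a)]$. Let $b=\max T$, so that $b>a$.

Given $L'\geq b$, choose $L\geq\max\{L',g(b)\}$ in the subsequence so that $T_L$ agrees with $T$ on $[1,L']$. Consider the corresponding path, which lies in some $\Gamma_k$ with $k\geq L$. Its final vertex contains $b$ and misses $(b,L']$. Its initial vertex does not contain $b$, since $a<b\leq L$. Let $S$ be the last vertex on the path that does not contain $b$. The next vertex is $S\cup\{b\}$, so $S\cup\{k+1\}$ meets $(b,g(b)]$. Since $k\geq g(b)$, the set $S$ itself meets $(b,g(b)]$.

Now run the path backwards from $T_L$ to $S\cup\{b\}$. This path in $\Gamma_k$ begins at a set that misses $(b,L']$, ends at a set that meets $(b,g(b)]$, and passes only through sets that contain $A\cup\{b\}$. Since $k\geq L'$ and $L'$ was arbitrarily large, the claim follows.\medskip

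If any pair were loose, the claim would give a strictly increasing sequence of members of $\cT$. That sequence converges to its union, which is infinite and so is not in $\cT$. This is impossible, because $\cT$ is closed.
\end{proof}

\end{document}
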